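\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The Kuznetsov attractor at high frequency]{A short proof of hyperbolicity for the Kuznetsov system at high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilczak proved, by a large interval computation, that the Poincar\'e map of Kuznetsov's pair of van der Pol oscillators has a uniformly hyperbolic attractor for $\omega_0=2\pi$, $A=5$, $T=6$, $\varepsilon=0.5$. We obtain the same conclusion without a computer for all $A,\varepsilon>0$, all sufficiently large $\omega_0$, and $T$ in an explicit window. In this range we also prove that the attractor is the Smale-Williams solenoid.

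This is only a partial simplification of Wilczak's theorem, because our estimates do not reach $\omega_0=2\pi$. For that value we shorten the theoretical part of his proof, but we still need his computation.
\end{abstract}
\keywords{Uniform hyperbolicity, quadratic forms, averaging, solenoid}
\subjclass[2020]{37D05, 37D45, 34C29}
\maketitle

\section{Introduction.}
The Smale-Williams solenoid is a basic example of a chaotic attractor that survives perturbation \cite{KH}. It is easy to construct for a map and much harder to find in a differential equation that describes a physical device. Kuznetsov \cite{K} suggested that it occurs for two van der Pol oscillators which are excited in turn:
\begin{equation}\label{eq:vpo}
\begin{cases}
\dot x=\omega_0u,\\
\dot u=-\omega_0x+\left(A\cos(2\pi t/T)-x^2\right)u+\frac{\varepsilon}{\omega_0}\,y\cos(\omega_0t),\\
\dot y=2\omega_0v,\\
\dot v=-2\omega_0y+\left(-A\cos(2\pi t/T)-y^2\right)v+\frac{\varepsilon}{2\omega_0}\,x^2.
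\end{cases}
\end{equation}
We always assume $\omega_0T\in2\pi\mathbb N$, so that the equations are $T$-periodic. The Poincar\'e map $P$ sends the state at time $0$ to the state at time $T$. Kuznetsov and Sataev \cite{KS} found numerically an absorbing solid torus and invariant cones for
\begin{equation}\label{eq:parameters}
\omega_0=2\pi,\quad A=5,\quad T=6,\quad\varepsilon=0.5.
\end{equation}
Hyperbolicity for these values was established by Wilczak.

\begin{theorem}[\cite{W}]\label{thm:W}
For the parameters \eqref{eq:parameters} there is an explicit compact connected set $\mathcal B$ with $P(\mathcal B)\subset\mathcal B$ such that $P$ is uniformly hyperbolic on $\mathcal A=\bigcap_{i>0}P^i(\mathcal B)$, with one positive and three negative Lyapunov exponents.
\end{theorem}

His set $\mathcal B$ consists of $7\,970\,392$ boxes. On each of them the system and its variational equations are integrated in interval arithmetic. Our main result needs no computation, and its trapping region is given by three inequalities.

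\begin{theorem}\label{thm:main}
For all $A,\varepsilon>0$ there is $\omega_*$ with the following property. Suppose that $\omega_0\geq\omega_*$, $\omega_0T\in2\pi\mathbb N$ and
\begin{equation}\label{eq:window}
\frac65\ln\frac{4\omega_0}{\varepsilon}\leq\frac{AT}{2\pi}\leq\frac95\ln\frac{4\omega_0}{\varepsilon}.
\end{equation}
Let
\[
\mathcal B=\left\{4/\omega_0\leq x^2+u^2\leq4,\quad y^2+v^2\leq4/\omega_0\right\}.
\]
Then
\begin{enumerate}
\item $P(\mathcal B)\subset\operatorname{int}\mathcal B$,
\item $P$ is uniformly hyperbolic on $\mathcal A=\bigcap_{i>0}P^i(\mathcal B)$, with one positive and three negative Lyapunov exponents,
\item $P|_{\mathcal A}$ is topologically conjugate to the Smale-Williams solenoid, that is, to the shift on the space of two-sided orbits of $\vartheta\mapsto2\vartheta\bmod2\pi$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} does \emph{not} imply Theorem~\ref{thm:W}. The values \eqref{eq:parameters} satisfy \eqref{eq:window}, whose three terms are then about $4.70$, $4.77$ and $7.05$, but we cannot show that $\omega_0=2\pi$ is large enough. We therefore fall short of a new self-contained proof of Theorem~\ref{thm:W}. Our contribution to that theorem is one short argument which replaces five lemmas of \cite{W} and the cone field theorem used there. The interval computation, which is the hard part, is quoted. The proof of Theorem~\ref{thm:main} uses nothing from \cite{W}.

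The mechanism behind Theorem~\ref{thm:main} is due to Kuznetsov \cite{K}: the first oscillator passes twice its phase to the second, which later passes it back. Kuptsov, Kuznetsov and Sataev \cite{KKS} derived the averaged equations \eqref{eq:mean} below, explained the doubling heuristically in terms of them, and tested hyperbolicity numerically. We identify a range in which this explanation becomes a $C^1$ estimate for \eqref{eq:vpo} itself. We know of no earlier proof of hyperbolicity for \eqref{eq:vpo} that avoids the computer.

Shilnikov and Turaev \cite{ST} obtained solenoids in flows by showing that a return map is close to an expanding circle map. General criteria of this kind are given in \cite{SST,GKR}. The last step of our proof is a simple case of them, and we prove it directly.

The use of increasing quadratic forms to detect hyperbolicity is classical, see Coppel \cite{C} and Lewowicz \cite{L}. Hruska \cite{Hr} and Wilczak \cite{W} adapted it to rigorous numerics. We combine it with the description of the invariant subspaces by bounded half-orbits, familiar from the theory of quasi-hyperbolicity \cite{CFS}, on which Arai's algorithm \cite{A} rests. We claim no novelty for the resulting criterion.

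Section~\ref{sec:theory} contains this criterion. In Section~\ref{sec:estimates} we estimate the solutions of \eqref{eq:vpo} over half a period. In Section~\ref{sec:applications} we prove Theorem~\ref{thm:main} and deduce Theorem~\ref{thm:W} from Wilczak's computation.

\section{Theoretical background.}\label{sec:theory}
Let $f$ be a diffeomorphism between open subsets of $\mathbb R^n$, and let $\Lambda$ be a compact set with $f(\Lambda)=\Lambda$.

\begin{definition}
The map $f$ is uniformly hyperbolic on $\Lambda$, of index $d$, if there are constants $L>0$, $0<\lambda<1$ and a continuous invariant splitting $\mathbb R^n=E^u_p\oplus E^s_p$, $p\in\Lambda$, such that $\dim E^u_p=d$ and
\[
\|Df^k(p)|_{E^s_p}\|\leq L\lambda^k,\qquad\|Df^{-k}(p)|_{E^u_p}\|\leq L\lambda^k\qquad(k\geq0).
\]
\end{definition}

In this case $d$ Lyapunov exponents are positive and $n-d$ are negative.

\begin{theorem}\label{thm:criterion}
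Fix $d$ and $0<c<C$. Suppose that for each $p\in\Lambda$ there are quadratic forms $Q_k$, $k\in\mathbb Z$, with $d$ positive and $n-d$ negative squares, such that for all $\xi\in\mathbb R^n$
\[
|Q_k(\xi)|\leq C|\xi|^2,\qquad Q_{k+1}\bigl(Df(f^k(p))\xi\bigr)-Q_k(\xi)\geq c|\xi|^2.
\]
Then $f$ is uniformly hyperbolic on $\Lambda$, of index $d$.
\end{theorem}

\begin{proof}
Fix $p$ and put $\xi_k=Df^k(p)\xi$, $q_k=Q_k(\xi_k)$ and $\lambda^2=C/(C+c)$. Then
\begin{equation}\label{eq:mono}
q_{k+1}-q_k\geq c|\xi_k|^2\geq(c/C)|q_k|.
\end{equation}
Let $E^s_p$ consist of the vectors for which $(\xi_k)_{k\geq0}$ is bounded, and $E^u_p$ of those for which $(\xi_k)_{k\leq0}$ is bounded. These are invariant families of linear subspaces. We claim that
\[
E^s_p=\{\xi:q_k\leq0\text{ for all }k\geq0\},\qquad E^u_p=\{\xi:q_k\geq0\text{ for all }k\leq0\}.
\]
If $\xi_k$ is bounded on a half-line, so is $q_k$. By \eqref{eq:mono}, $\sum|\xi_k|^2$ converges on this half-line, so $q_k\to0$ along it. Since $q_k$ is nondecreasing, it has the stated sign. Conversely, the first sign condition and \eqref{eq:mono} give $|q_{k+1}|\leq\lambda^2|q_k|$ for $k\geq0$, and the second gives $q_{-k-1}\leq\lambda^2q_{-k}$. Hence, respectively,
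\begin{equation}\label{eq:decay}
c|\xi_k|^2\leq|q_k|\leq C\lambda^{2k}|\xi|^2,\qquad c|\xi_{-k-1}|^2\leq q_{-k}\leq C\lambda^{2k}|\xi|^2.
\end{equation}
This proves the claim and the exponential estimates.

If $\xi\in E^s_p\cap E^u_p$, then $q_1\leq0\leq q_0$, so $\xi=0$. For each $k\geq0$ choose a subspace of dimension $n-d$ on which $q_k\leq0$. On it $q_j\leq0$ for all $j\leq k$. Any limit point of these subspaces as $k\to\infty$ therefore lies in $E^s_p$, and $\dim E^s_p\geq n-d$. Letting $k\to-\infty$ gives $\dim E^u_p\geq d$ in the same way. Thus $\mathbb R^n=E^u_p\oplus E^s_p$ and $\dim E^u_p=d$. Finally, the bounds on $|\xi_k|$ in \eqref{eq:decay} pass to limits in $(p,\xi)$. Since the dimensions are constant, the splitting is continuous.
\end{proof}

\section{Estimates.}\label{sec:estimates}
Fix $A,\varepsilon>0$, assume \eqref{eq:window}, and let $\omega=\omega_0$ be large. Put
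\[
a(t)=A\cos\frac{2\pi t}{T},\quad\mu=\frac{\varepsilon}{4\omega},\quad\Gamma=e^{AT/(2\pi)},\quad\rho=\frac{\sqrt\Gamma}{\omega},\quad\delta=\omega^{-1/10}.
\]
By \eqref{eq:window}, $T$ is comparable to $\ln\omega$, and we may assume $T\geq2\pi$.

\emph{Our notation ignores powers of $T$.} Both $U=O(V)$ and $|U|\lesssim V$ mean that $|U|\leq CT^CV$, with $C$ depending only on $A$ and $\varepsilon$. Such bounds are preserved by integration over $[0,T]$, and a quantity which is $O(\delta)$ tends to zero uniformly as $\omega\to\infty$.

Condition \eqref{eq:window} says that $\mu^{-6/5}\leq\Gamma\leq\mu^{-9/5}$. It separates four scales:
\begin{equation}\label{eq:scales}
\Gamma^{-1/2}\lesssim\delta\,\omega^{-1/2},\qquad\omega^{-1/2}\lesssim\delta\rho,\qquad\rho\lesssim\delta.
\end{equation}
We shall see that after half a period the oscillator which was excited has amplitude at most about $\Gamma^{-1/2}$, and the other has amplitude about $\rho$.

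\subsection{Averaging.}
Let $\tau=\omega t$ and define $X=(\alpha,\beta)\in\mathbb C^2$ by
\[
2\alpha=(x-iu)e^{-i\tau},\qquad2\beta=(y-iv)e^{-2i\tau}.
\]
At $t=0$ and $t=T$ this is the same linear change of coordinates. It turns the set of Theorem~\ref{thm:main} into
\[
\mathcal B=\{\omega^{-1/2}\leq|\alpha|\leq1,\ |\beta|\leq\omega^{-1/2}\}.
\]
The system \eqref{eq:vpo} becomes
\begin{align*}
\dot\alpha&=-\tfrac i2e^{-i\tau}\left[(a-x^2)u+4\mu y\cos\tau\right],\\
\dot\beta&=-\tfrac i2e^{-2i\tau}\left[-(a+y^2)v+2\mu x^2\right],
\end{align*}
where $x=2\re(\alpha e^{i\tau})$, $u=-2\im(\alpha e^{i\tau})$, $y=2\re(\beta e^{2i\tau})$ and $v=-2\im(\beta e^{2i\tau})$. Denote the right-hand side by $f(X,a,\tau,\mu)$. Its mean over $\tau$ is
\begin{equation}\label{eq:mean}
f_0(X,a,\mu)=\left(\tfrac12(a-|\alpha|^2)\alpha-i\mu\beta,\ -\tfrac12(a+|\beta|^2)\beta-i\mu\alpha^2\right).
\end{equation}
Let $I=[0,T/2]$, and let $K\subset\mathbb C^2$ be the product of two closed discs of radius $\sqrt A+2$ centred at $0$. All derivatives below are real derivatives.

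\begin{lemma}\label{lem:averaging}
On $K$ we have $P=F_1\circ F_2$. Here $F_m$ is the map
\[
(z(0),w(0))\mapsto(w(T/2),z(T/2))
\]
for a system on $K\times I$, whose solutions stay in $K$, of the form
\begin{equation}\label{eq:half}
\dot z=\tfrac12(a-|z|^2)z+g_1,\qquad\dot w=-\tfrac12(a+|w|^2)w-i\mu z^m+g_2.
\end{equation}
The smooth functions $g_j(z,w,t)$ depend on $m$, vanish at $z=w=0$, and satisfy
\begin{equation}\label{eq:g}
\|D_zg_1\|+\|D_wg_1\|+\|D_wg_2\|\lesssim\omega^{-1},\qquad\|D_zg_2\|\lesssim\omega^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the usual averaging substitution \cite{BM}
\[
X=Y+\omega^{-1}h(Y,a(t),\omega t,\mu),\qquad h=\int_0^\tau(f-f_0)\,d\tau.
\]
The function $h$ is $2\pi$-periodic in $\tau$ and vanishes at $\tau=0$, so $X=Y$ at $t=0$ and $t=T$. Differentiation shows that $X$ solves $\dot X=f$ whenever $\dot Y=f_0+\omega^{-1}R$, where
\[
R=(\mathrm{Id}+\omega^{-1}D_Yh)^{-1}\left[\int_0^1D_Xf(Y+\nu\omega^{-1}h)\,h\,d\nu-\dot a\,\partial_ah-(D_Yh)f_0\right].
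\]
Regard $R$ as a function of independent variables $Y\in K$, $a,\dot a\in[-A,A]$, $\tau\in\mathbb R/2\pi\mathbb Z$, and $\mu,\omega^{-1}$ in a small closed interval around $0$. It is smooth on this compact set, so $D_YR$ is bounded. It vanishes at $Y=0$. For $\mu=0$ the oscillators are uncoupled, and the $j$-th components of $f$, $f_0$, $h$ and $R$ do not depend on the other oscillator. Hence the off-diagonal blocks of $D_YR$ are $O(\mu)$.

If $Y\in K$ and $|Y_j|=\sqrt A+2$, then $\frac{d}{dt}|Y_j|\leq\frac12(A-|Y_j|^2)|Y_j|+O(\omega^{-1})<0$. So solutions stay in $K$.

For $m=2$ take $(z,w)(t)=(Y_1,Y_2)(t)$. For $m=1$ take $(z,w)(t)=(Y_2,Y_1)(t+T/2)$ and use $a(t+T/2)=-a(t)$. In both cases the coupling term $-i\mu w^{3-m}$ is included in $g_1$.
\end{proof}

\subsection{The uncoupled oscillator.}
Fix $m\in\{1,2\}$ and a solution of \eqref{eq:half} starting in $\mathcal B$. Write $z(0)=s^{-1/2}e^{i\theta}$, so that $1\leq s\leq\omega$. For $t\in I$ put
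\[
G(t)=\exp\int_0^ta=\Gamma^{\sin(2\pi t/T)},\qquad H(t)=s+\int_0^tG,\qquad r=\sqrt{G/H}.
\]
Then $1\leq G\leq\Gamma$, and $G=1$ at both ends of $I$. Since $\dot H/H=r^2$, we have
\[
\dot r=\tfrac12(a-r^2)r,\qquad r(0)=|z(0)|,\qquad\exp\Bigl(-\int_0^tr^2\Bigr)=\frac sH.
\]
Thus $re^{i\theta}$ solves the first equation of \eqref{eq:half} with $g_1$ omitted. Its effect on the other oscillator is measured by
\[
\kappa=\mu\sqrt G\,r^m,\qquad S=\int_I\kappa\,dt.
\]

\begin{lemma}\label{lem:model}
On $I$ we have $\Gamma^{-1/2}\lesssim r\lesssim1$ and $\kappa\lesssim\rho$. Moreover,
\[
r(T/2)\lesssim\Gamma^{-1/2},\qquad\rho\lesssim S\lesssim\rho,\qquad\int_I\kappa\,\frac sH\,dt\lesssim\delta\rho.
\]
\end{lemma}

\begin{proof}
The equation for $r$ gives $r\leq\max(1,\sqrt A)$, hence $\kappa\lesssim\rho$ and $S\lesssim\rho$. From $s\leq\omega\lesssim\Gamma$ we get $H\lesssim\Gamma$, so $r\gtrsim\sqrt{G/\Gamma}\geq\Gamma^{-1/2}$.

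On the interval $[T/4,T/4+1]$ we have $G\geq e^{-A}\Gamma$. There $r\gtrsim1$ and $\kappa\gtrsim\rho$, which gives $S\gtrsim\rho$. The same interval gives $H(T/2)\gtrsim\Gamma$, that is, $r(T/2)\lesssim\Gamma^{-1/2}$. Finally $r^m\lesssim r$, so
\[
\int_I\kappa\,\frac sH\,dt\lesssim\mu s\int_I\frac{\dot H}{H^{3/2}}\,dt\leq2\mu\sqrt s\lesssim\omega^{-1/2}\lesssim\delta\rho.\qedhere
\]
\end{proof}

\subsection{Enclosure of the image.}

\begin{lemma}\label{lem:C0}
On $I$ we have $|w|\lesssim\rho$ and $z=re^{i\theta}(1+O(\delta))$. Moreover,
\begin{equation}\label{eq:out}
w(T/2)=-ie^{im\theta}S\,(1+O(\delta)).
\end{equation}
Consequently $F_m(\mathcal B)\subset\operatorname{int}\mathcal B$.
\end{lemma}

\begin{proof}
The function $W=\sqrt G\,w$ equals $w$ at both ends of $I$ and satisfies
\begin{equation}\label{eq:W}
\dot W=-i\mu\sqrt G\,z^m-\tfrac12|w|^2W+\sqrt G\,g_2.
\end{equation}
The first term is $O(\rho)$, because the solution stays in $K$. The second can only decrease $|W|$. The third is $O((|W|+\rho)/\omega)$ by \eqref{eq:g}. Also $|W(0)|\leq\omega^{-1/2}\lesssim\delta\rho$. Gronwall's inequality, with rate $O(1/\omega)$, gives $|w|\leq|W|\lesssim\rho$.

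Write $z=re^{i\theta+\zeta}$ with $\zeta(0)=0$. As long as $|\zeta|\leq1$ we have $|z|\gtrsim\Gamma^{-1/2}$, and therefore
\begin{equation}\label{eq:relative}
\left|\frac{g_1}{z}\right|\lesssim\frac1\omega+\frac{|w|}{\omega|z|}\lesssim\frac1\omega+\rho^2\lesssim\delta.
\end{equation}
In the equation
\[
\dot\zeta=-\tfrac12r^2\left(e^{2\re\zeta}-1\right)+g_1/z
\]
the first term is real and its sign is opposite to that of $\re\zeta$, so it cannot increase $|\zeta|$. Hence $|\zeta(t)|\leq\int_0^t|g_1/z|\lesssim\delta$. For large $\omega$ the value $|\zeta|=1$ is never reached, and these estimates hold on all of $I$.

Now \eqref{eq:W} reads $\dot W=-ie^{im\theta}\kappa+O(\delta\rho)$. Integrating and using $S\gtrsim\rho$ we obtain \eqref{eq:out}. Thus $\rho\lesssim|w(T/2)|\lesssim\rho$ and $|z(T/2)|\lesssim\Gamma^{-1/2}$. By \eqref{eq:scales}, the point $(w(T/2),z(T/2))$ lies in the interior of $\mathcal B$.
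\end{proof}

\subsection{Estimate of the derivative.}
On $\mathcal B$ we use the coordinates $(\theta,\ell,b)$ given by
\[
z=e^{\ell+i\theta},\qquad w=\omega^{-1/2}b.
\]
They identify $\mathcal B$ with $(\mathbb R/2\pi\mathbb Z)\times\Sigma$, where $\Sigma=[-\frac12\ln\omega,0]\times\{|b|\leq1\}$ is a compact convex subset of $\mathbb R^3$.

\begin{lemma}\label{lem:C1}
In these coordinates $DF_m=\diag(m,0,0,0)+O(\delta)$ on $\mathcal B$.
\end{lemma}

\begin{proof}
Let a prime denote the derivative with respect to the initial point in the direction of a unit vector $(\theta',\ell',b')$. Put
\[
\xi=z'/z,\qquad\eta=W'/\rho,\qquad M=\max_I\,(|\xi|+|\eta|).
\]
Then $\xi(0)=\ell'+i\theta'$, $\eta(0)=O(\delta)$ by \eqref{eq:scales}, and $|w'|\leq\rho|\eta|$. We differentiate \eqref{eq:W} and the equation $\dot z/z=\frac12(a-|z|^2)+g_1/z$. By \eqref{eq:g}, \eqref{eq:relative} and Lemma~\ref{lem:C0},
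\begin{align*}
|(g_1/z)'|&\lesssim\frac{|\xi|}{\omega}+\frac{|w'|}{\omega|z|}+\delta|\xi|\lesssim\delta|\xi|+\rho^2|\eta|,\\
\rho^{-1}\bigl|(|w|^2W)'\bigr|&\leq3|w|^2|\eta|\lesssim\rho^2|\eta|,\\
\rho^{-1}\sqrt G\,|g_2'|&\lesssim\frac{|\eta|}{\omega}+\frac{\sqrt\Gamma\,|z'|}{\rho\,\omega^2}\lesssim\frac{|\eta|+|\xi|}{\omega}.
\end{align*}
All three are $O(\delta M)$. Since $z=re^{i\theta}(1+O(\delta))$, the variational equations take the form
\[
\dot\xi=-r^2\re\xi+O(\delta M),\qquad\dot\eta=-im\,e^{im\theta}\,\frac\kappa\rho\,\xi+O(\delta M).
\]
The linear term in the first equation is a damping, so
\[
\xi=\frac sH\,\ell'+i\theta'+O(\delta M).
\]
As $\kappa\lesssim\rho$, the second equation gives $|\eta|\lesssim1+\delta M$. Thus $M\lesssim1+\delta M$, and so $M\lesssim1$ for large $\omega$. We now integrate the second equation over $I$. By Lemma~\ref{lem:model} the term with $\ell'$ contributes $O(\delta)$, and therefore
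\[
w'(T/2)=\rho\,\eta(T/2)=m\,e^{im\theta}S\,\theta'+O(\delta\rho).
\]
Dividing by \eqref{eq:out}, and using $|z(T/2)|\lesssim\delta\omega^{-1/2}$, we find that at $t=T/2$
\[
w'/w=im\theta'+O(\delta),\qquad\omega^{1/2}z'=\omega^{1/2}z\,\xi=O(\delta).
\]
The coordinates of the image vector are $\im(w'/w)$, $\re(w'/w)$ and $\omega^{1/2}z'$, which proves the lemma.
\end{proof}

\section{Applications.}\label{sec:applications}
In this section $Q(\xi)=\xi_1^2-\xi_2^2-\xi_3^2-\xi_4^2$, where $\xi_1,\dots,\xi_4$ are the coordinates of $\xi\in\mathbb R^4$. If $\mathcal B$ is compact and $P(\mathcal B)\subset\mathcal B$, then $\mathcal A$ is compact, and $P(\mathcal A)=\mathcal A$ because $P$ is injective. The points of $\mathcal A$ are exactly those with a two-sided orbit in $\mathcal B$.

\subsection{High frequency -- proof of Theorem~\ref{thm:main}.}
Assertion (1) follows from Lemmas~\ref{lem:averaging} and~\ref{lem:C0}.

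By Lemma~\ref{lem:C1}, $DP=\diag(2,0,0,0)+O(\delta)$ in the coordinates $(\theta,\ell,b)$. For large $\omega$ this gives
\[
Q(DP\,\xi)-Q(\xi)=3\xi_1^2+\xi_2^2+\xi_3^2+\xi_4^2+O(\delta)|\xi|^2\geq\tfrac12|\xi|^2
\]
everywhere on $\mathcal B$. For fixed parameters, the norm in these coordinates is equivalent to the Euclidean norm on the compact set $\mathcal B$. So Theorem~\ref{thm:criterion} applies to the pull-back of $Q$ with $d=1$, and proves (2).

For (3) we use the standard shadowing argument. By \eqref{eq:out}, $F_m$ sends the angle $\theta$ to $m\theta-\pi/2+O(\delta)$, so $P$ sends it to $2\theta-\pi+O(\delta)$. Move the origin of the angle to $\pi$ and write $\chi=(\ell,b)$. Then
\[
P(\theta,\chi)=\bigl(2\theta+\varphi(\theta,\chi),\ \psi(\theta,\chi)\bigr)
\]
with smooth maps $\varphi\colon\mathcal B\to\mathbb R$ and $\psi\colon\mathcal B\to\Sigma$ whose derivatives are $O(\delta)$. Since $\Sigma$ is convex, for large $\omega$ both are $\frac12$-Lipschitz with respect to $\max(|\Delta\theta|,|\Delta\chi|)$.

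Let $(\theta_n,\chi_n)_{n\in\mathbb Z}$ be an orbit in $\mathcal A$. The recurrence $e_{n+1}=2e_n+\varphi(\theta_n,\chi_n)$ has exactly one bounded real solution,
\[
e_n=-\sum_{j\geq0}2^{-j-1}\varphi(\theta_{n+j},\chi_{n+j}).
\]
The angles $\vartheta_n=\theta_n-e_n$ satisfy $\vartheta_{n+1}=2\vartheta_n$. The map $\Phi(\theta_0,\chi_0)=(\vartheta_n)_{n\in\mathbb Z}$ from $\mathcal A$ to the solenoid is continuous and carries $P$ to the shift.

The preimages of a given sequence $(\vartheta_n)$ correspond exactly to the bounded sequences $(e_n,\chi_n)\in\mathbb R\times\Sigma$ which solve
\[
e_n=\tfrac12\bigl(e_{n+1}-\varphi(\vartheta_n+e_n,\chi_n)\bigr),\qquad\chi_n=\psi(\vartheta_{n-1}+e_{n-1},\chi_{n-1}).
\]
The right-hand sides define a contraction, with constant $3/4$, of the complete space of bounded sequences in $\mathbb R\times\Sigma$ with the supremum metric. So there is exactly one preimage. Since $\mathcal A$ is compact, $\Phi$ is a homeomorphism. \qed

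\medskip
In particular, $P^k$ has exactly $2^k-1$ fixed points in $\mathcal A$. Thus $\mathcal A$ contains one fixed point and one orbit of period two.

\subsection{Kuznetsov's parameters -- Theorem~\ref{thm:W} from the interval computation.}
Here we rely on the computation reported in \cite[Section 4.2]{W}, which we have neither repeated nor simplified. Its output, written in the coordinates of \eqref{eq:vpo}, consists of $N=7\,970\,392$ closed parallelepipeds $M_i$, invertible matrices $C_i$, and a directed graph on $\{1,\dots,N\}$. For the parameters \eqref{eq:parameters} they have the following properties.
\begin{itemize}
\item[(W1)] The set $\mathcal B=\bigcup_iM_i$ is connected.
\item[(W2)] $P(M_i)\subset\bigcup_{j:\,i\to j}M_j$ for every $i$.
\item[(W3)] $Q(C_jDP(p)\xi)>Q(C_i\xi)$ whenever $i\to j$, $p\in M_i$ and $\xi\neq0$.
\end{itemize}

By (W2), $P(\mathcal B)\subset\mathcal B$. Let $p\in\mathcal A$. Starting from a box that contains $P^{-n}(p)$, (W2) gives a path $(i_k)_{k\geq-n}$ in the graph with $P^k(p)\in M_{i_k}$. The graph is finite, so a diagonal argument gives such a path indexed by $\mathbb Z$. Put $Q_k(\xi)=Q(C_{i_k}\xi)$. These forms belong to a fixed finite family. By compactness, the difference of the two sides in (W3) is at least $c|\xi|^2$, with one constant $c>0$ for all edges. Theorem~\ref{thm:criterion} with $d=1$, together with (W1), now gives Theorem~\ref{thm:W}. \qed

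\section{Conclusions.}
At high frequency, hyperbolicity of the Kuznetsov attractor follows from one solvable scalar equation and the separation of scales \eqref{eq:scales}. The lower bound in \eqref{eq:window} makes the remainder of the previous excitation negligible beside the signal from the other oscillator. The upper bound makes the reverse coupling too weak to disturb the phase which is being passed on.

For $\omega_0=2\pi$ our small parameter is $\delta\approx0.83$, and the estimates give no information. We do not know a proof of Theorem~\ref{thm:W} that avoids validated numerical integration.

\begin{thebibliography}{GKR}
\bibitem[A]{A} Z. Arai, \emph{On hyperbolic plateaus of the H\'enon map}, Experiment. Math. \textbf{16} (2007), 181--188.

\bibitem[BM]{BM} N.N. Bogoliubov and Y.A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations}, Gordon and Breach, New York, 1961.

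\bibitem[C]{C} W.A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[CFS]{CFS} R.C. Churchill, J. Franke and J. Selgrade, \emph{A geometric criterion for hyperbolicity of flows}, Proc. Amer. Math. Soc. \textbf{62} (1977), 137--143.

\bibitem[GKR]{GKR} S.D. Glyzin, A.Yu. Kolesov and N.Kh. Rozov, \emph{The annulus principle in the existence problem for a hyperbolic strange attractor}, Sb. Math. \textbf{207} (2016), 490--518.

\bibitem[Hr]{Hr} S.L. Hruska, \emph{A numerical method for constructing the hyperbolic structure of complex H\'enon mappings}, Found. Comput. Math. \textbf{6} (2006), 427--455.

\bibitem[K]{K} S.P. Kuznetsov, \emph{Example of a physical system with a hyperbolic attractor of the Smale-Williams type}, Phys. Rev. Lett. \textbf{95} (2005), 144101.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

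\bibitem[KKS]{KKS} P.V. Kuptsov, S.P. Kuznetsov and I.R. Sataev, \emph{Hyperbolic attractor of Smale-Williams type in a system of two coupled non-autonomous amplitude equations}, arXiv:0804.3677.

\bibitem[KS]{KS} S.P. Kuznetsov and I.R. Sataev, \emph{Hyperbolic attractor in a system of coupled non-autonomous van der Pol oscillators: Numerical test for expanding and contracting cones}, Phys. Lett. A \textbf{365} (2007), 97--104.

\bibitem[L]{L} J. Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem[SST]{SST} L.P. Shilnikov, A.L. Shilnikov and D.V. Turaev, \emph{Showcase of blue sky catastrophes}, Internat. J. Bifur. Chaos \textbf{24} (2014), 1440003.

\bibitem[ST]{ST} L.P. Shilnikov and D.V. Turaev, \emph{Simple bifurcations leading to hyperbolic attractors}, Comput. Math. Appl. \textbf{34} (1997), 173--193.

\bibitem[W]{W} D. Wilczak, \emph{Uniformly hyperbolic attractor of the Smale-Williams type for a Poincar\'e map in the Kuznetsov system}, SIAM J. Appl. Dyn. Syst. \textbf{9} (2010), 1263--1283. Section numbers refer to arXiv:1006.0614.
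\end{thebibliography}
\end{document}
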